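\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Spec}{\mathrm{Spec}}
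\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\text{\'et}}
\newcommand{\ul}{\underline}
\newcommand{\walpha}{\widetilde{\alpha}}

\begin{document}

\title[Picard torsors and topological $K$-theory]{Picard torsors and the topological $K$-theory of derived Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moulinos proved that the relative topological $K$-theory of a derived Azumaya algebra over a quasi-compact, quasi-separated $\C$-scheme $X$ is a twisted form of $KU$ on $X(\C)$. We give a short proof by direct computation. \'Etale locally, the $K$-theory of the algebra is induced from its torsor of Morita trivializations, and topological realization turns this into the usual formula for twisted $K$-theory. The argument makes no use of motivic homotopy theory, and it identifies the twist for every derived Brauer class.
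\end{abstract}

\maketitle

\section{Introduction}

Realization functors carry algebraic geometry into topology. They are easiest to evaluate on objects assembled from smooth schemes by products and colimits. Locally, connective algebraic $K$-theory is such an object, since it is assembled from the general linear groups. In this paper we extend this description to $K$-theory twisted by a Brauer class, and we read off the realization from it.

\subsection{Topological $K$-theory in families}
Blanc \cite{Bl} defined the topological $K$-theory of a complex dg-category by realizing its algebraic $K$-theory and inverting the Bott element. Moulinos \cite{Mo} carried this out over a base scheme $X$, using the Betti realization of Ayoub \cite{Ay}. His functor $K^{top}_X$ sends a $\Perf(X)$-linear stable $\infty$-category to a sheaf of $KU$-modules on $X(\C)$. It has since been applied to Higgs bundles \cite{GS} and to the period-index problem \cite{Hot}.

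\subsection{Twists in algebra and in topology}
By a theorem of To\"en \cite{To}, derived Azumaya algebras on $X$ are classified up to Morita equivalence by
\[
\pi_0\Br(X)\cong H^1_{\et}(X,\Z)\times H^2_{\et}(X,\Gm).
\]
Each $\alpha\in\Br(X)$ has a category $\Perf(X,\alpha)$ of twisted perfect complexes. This is an \'etale form of $\Perf(X)$, glued by tensoring with invertible complexes.

Twisted topological $K$-theory \cite{DK,AS} is glued in the same way from the action of line bundles on $KU$. A principal $\C P^\infty$-bundle $Q$ determines the bundle of spectra
\begin{equation}\label{eq:top}
KU\otimes_{\Sph[\C P^\infty]}\Sph[Q],
\end{equation}
where $\Sph[-]=\Sigma^\infty_+$ is taken fiberwise; see \cite{ABG,Kh}.

\subsection{Statement of Results}
We reprove the main theorem of \cite{Mo} (Theorems 1.1 and 9.1 there), with a formula for the twist.

\begin{thm}\label{thm:intro}
Let $X$ be a quasi-compact, quasi-separated $\C$-scheme and let $\alpha\in\Br(X)$. There is an equivalence of sheaves of $KU$-modules
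\[
K^{top}_X(\Perf(X,\alpha))\simeq \ul{KU}^{\walpha},
\]
natural in $\alpha$ and compatible with pullback in $X$. The right side is the local system of invertible $KU$-modules attached to the twist
\[
\walpha\colon X(\C)\xrightarrow{\ |\alpha|\ } B\Pi\xrightarrow{\ j\ }\Pic_{KU}.
\]
Here $\Pi\simeq\Z\times\C P^\infty$ is the realization of the Picard stack, $|\alpha|$ is the realization of $\alpha$, and $j$ comes from the action of the Picard stack on $K$-theory.
\end{thm}

\begin{cor}\label{cor:intro}
For $\alpha\in H^2_{\et}(X,\Gm)$, torsion or not, $\walpha$ is the standard twist by the image of $\alpha$ in $H^3(X(\C),\Z)$. For $\alpha\in H^1_{\et}(X,\Z)$, it is the twist with monodromy $\pm1$ given by the parity of $\alpha$.
\end{cor}

The only earlier proof we know is that of \cite{Mo}, which recognizes the sheaf from its properties. It treats $\alpha=0$ by transporting Blanc's computation over a point to $X$, using the base change theorem for homotopy $K$-theory of Cisinski and Hoyois \cite{Ci,Ho}. It then proves that the \'etale $K$-theory of $\alpha$ is an invertible module, and separately that its realization is locally constant. This shows that some twist exists. A further computation, with the units of \'etale $K$-theory, identifies that twist for classes in $H^2$.

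We compute the sheaf instead, from two observations. First, Bott inversion kills the negative $K$-groups, because they are modules over $K_0$. We may therefore work with connective $K$-theory $k$, whose realization over any base is read off from $\coprod BGL_n$. This replaces the base change theorem. Second, if $P$ is the presheaf of trivializations of $\alpha$, the tautological map
\[
k\otimes_{\Sph[\bPic]}\Sph[P]\longrightarrow k(-,\alpha)
\]
is an equivalence wherever $\alpha$ is trivial. Realizing it gives a formula of the shape \eqref{eq:top}. Local constancy, invertibility and the identity of the twist all come from that formula.

The ingredients have earlier sources. The torsor $P$ is To\"en's. Spitzweck and {\O}stv{\ae}r \cite{SO} take the analogue of \eqref{eq:top} as the definition of a twisted motivic $K$-theory, although their twists do not see Brauer classes of smooth varieties (see the introduction of \cite{ENY}). Antieau and Williams \cite{AW} use twisted unit maps, and compare twisted \'etale $K$-theory with twisted topological $K$-theory. The use of $\coprod BGL_n$ follows \cite{MV,Bl,Ci}, and the fact that Bott inversion ignores low degrees is familiar from Thomason \cite{Th}. From \cite{Mo} we take the definition of $K^{top}_X$ and none of the results. We do not revisit the applications given there to absolute topological $K$-theory and to projective bundles.

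Section \ref{sec:prelim} lists our conventions and the standard facts we use. Section \ref{sec:rel} defines relative topological $K$-theory and treats the untwisted case. Section \ref{sec:twist} describes twisted $K$-theory in terms of torsors. Section \ref{sec:main} proves the theorem and its corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Presheaves}
All schemes are quasi-compact and quasi-separated over $\C$. Let $\Sm_X$ be the category of smooth $X$-schemes of finite presentation, and let $\Pre(X)$ be the $\infty$-category of presheaves of spaces on it. Quotients, classifying spaces, tensor products and truncations of presheaves are formed sectionwise.

A morphism $g\colon X'\to X$ induces a functor $g^*\colon\Pre(X)\to\Pre(X')$ that extends $Y\mapsto Y\times_XX'$ and preserves colimits and finite products. A presheaf $F$ defined on all schemes has restrictions $F_X$ to $\Sm_X$, with comparison maps $g^*F_X\to F_{X'}$.

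A \emph{local equivalence} is a map inverted by \'etale sheafification. Zariski sheaves on $\Sm_X$ are right Kan extended from affine schemes \cite[\S3.3]{AHW}, so a map that is an equivalence on affine schemes is a local equivalence. Constant sheaves on a topological space are underlined.

\subsection{Bar constructions and torsors}\label{sec:bar}
Let $G$ be a group object of an $\infty$-topos and let $P$ be a $G$-object. Then $P$ is the pullback of $*\to BG$ along $P/G\to BG$, where $P/G$ is the colimit of the bar construction \cite[\S3]{NSS}. Thus $P$ is a torsor exactly when $P/G\simeq *$, and in that case $P/G\to BG$ is its classifying map.

A functor between $\infty$-topoi that preserves colimits and finite products preserves bar constructions, and hence $BG$ and $P/G$. It also extends to a colimit-preserving symmetric monoidal functor on spectrum objects. This extension commutes with $\Sph[-]$, with relative tensor products, and with the group completion $M\mapsto M^{\gp}$ that turns $E_\infty$-semirings into $E_\infty$-ring spectra \cite{GGN}.

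\subsection{Algebraic $K$-theory}\label{sec:K}
Write $K$ for nonconnective $K$-theory and $k=\tau_{\geq0}K$. Both functors are lax symmetric monoidal, and so is the natural map $\Sph[\mathcal{C}^{\simeq}]\to k(\mathcal{C})$ that sends an object to its class \cite{BGT}. Let $\Vect(Y)$ be the groupoid of vector bundles on $Y$. The ring map $\Vect(Y)^{\gp}\to k(Y)$ is an equivalence for affine $Y$, and $k(Y)\simeq K(Y)$ for regular noetherian $Y$ \cite{TT}.

Let $\bPic(Y)$ be the $E_\infty$-group of invertible objects of $\Perf(Y)$. Taking classes gives a map of presheaves of $E_\infty$-rings
\begin{equation}\label{eq:class}
\Sph[\bPic]\longrightarrow k .
\end{equation}
Zariski locally, an invertible perfect complex is $\cO[n]$ for a unique $n$, and its automorphisms are the units. We therefore have a local equivalence
\begin{equation}\label{eq:pic}
\Z\times BGL_1\longrightarrow\bPic,\qquad (n,L)\mapsto L[n].
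\end{equation}

\subsection{The Brauer stack}
We follow \cite{To,AG}. The value $\Br(X)$ of the Brauer stack is the space whose points are the $\Perf(X)$-linear categories of perfect modules over derived Azumaya algebras on $X$, and whose paths are linear equivalences. We write $\Perf(X,\alpha)$ for the category corresponding to $\alpha$. Restriction along $Y\to X$ is given by
\[
\Perf(Y,\alpha)=\Perf(Y)\otimes_{\Perf(X)}\Perf(X,\alpha).
\]
The base point $0$ is $\Perf(X)$. A linear functor out of $\Perf(X)$ is the same as an object of its target, so $\Omega\Br=\bPic$. As in \cite{Mo}, we take the following theorem as input.

\begin{thm}[To\"en \cite{To}; see also {\cite[Theorem 5.11]{AG}}]\label{thm:toen}
For every $\alpha\in\Br(X)$ there are an \'etale cover $Y\to X$ and a $\Perf(Y)$-linear equivalence $\Perf(Y)\simeq\Perf(Y,\alpha)$.
\end{thm}

Equivalently, the inclusion $B\bPic\to\Br$ of the base component is a local equivalence.

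\section{Relative Topological $K$-theory}\label{sec:rel}

\subsection{Realization over a base}
Give $X(\C)$ the coarsest topology in which Zariski open sets are open and regular functions on them are continuous. This construction preserves fiber products. A smooth map $f\colon Y\to X$ induces a \emph{submersion}, meaning that $Y(\C)$ is covered by open sets homeomorphic over $X(\C)$ to $V\times\R^n$, with $V\subset X(\C)$ open. An \'etale cover induces a surjective local homeomorphism. Both facts follow from the implicit function theorem, since $f$ is locally a base change of a smooth map between smooth varieties.

The next lemma is due to Ayoub \cite{Ay} in finite type; see \cite[\S3.3]{Vo} for general spaces. We include the proof.

\begin{lem}\label{lem:real}
The functor $\cF\mapsto\big(Y\mapsto\Gamma(Y(\C),f^*\cF)\big)$ has a left adjoint
\[
|-|\colon\Pre(X)\longrightarrow\Shv(X(\C)).
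\]
It preserves finite products, inverts local equivalences, and satisfies $|g^*F|\simeq g^*|F|$ for every $g\colon X'\to X$. For $X=\Spec\,\C$ it sends $Y$ to the homotopy type of $Y(\C)$.
\end{lem}

\begin{proof}
For a submersion $f\colon Z\to S$, let $[Z]\in\Shv(S)$ denote an object corepresenting $\cF\mapsto\Gamma(Z,f^*\cF)$. A \emph{box} is a space $V\times I$, with $V\subset S$ open and $I$ a product of open intervals. Pullback of sheaves along $V\times(0,1)\to V$ is fully faithful for every space $V$ \cite[Lemma A.2.9]{HA}. Hence $[V\times I]=V$.

By descent, $[Z]$ can be computed as the colimit of its values on the finite intersections of any open cover. Apply this first to open subsets of a box, covered by boxes, and then to an arbitrary $Z$, covered by charts. This shows that $[Z]$ exists. The same two steps show that the natural maps
\[
[Z\times_SZ']\to[Z]\times[Z'],\qquad [Z\times_SS']\to g^*[Z]\quad(g\colon S'\to S)
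\]
are equivalences, because both sides take open covers to colimits and the claims are clear for boxes.

The left adjoint is now the colimit-preserving extension of $Y\mapsto[Y(\C)]$, and it preserves finite products and commutes with $g^*$. It inverts local equivalences because its right adjoint takes values in \'etale sheaves. When $S$ is a point, $[Z]$ is the shape of the manifold $Z$, which is its homotopy type \cite[\S A.4]{HA}.
\end{proof}

We also write $|-|$ for the extension to presheaves of spectra. Everything in \S\ref{sec:bar} applies to it.

\begin{rem}
In \cite[\S7]{Mo}, realization is the composite of \'etale hypersheafification, $\mathbb{A}^1$-localization, analytification, and Ayoub's equivalence between disc-invariant analytic sheaves and sheaves on $X(\C)$. Ayoub's equivalence matches $\cF$ with $Z\mapsto\Gamma(Z,f^*\cF)$. So the composite has the right adjoint displayed in Lemma \ref{lem:real}, and it is our functor. The analytic description presupposes that $X$ has finite type, whereas the lemma applies to every $X$.
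\end{rem}

\subsection{Connective $K$-theory}
Set $\Pi=|\bPic_{\Spec\,\C}|$. This is an $E_\infty$-group in spaces.

\begin{prop}\label{prop:unit}
There are equivalences $|k_{\Spec\,\C}|\simeq ku$ of $E_\infty$-rings and $\Pi\simeq\Z\times\C P^\infty$ of spaces. For every $X$, the comparison maps
\[
\ul{ku}\longrightarrow|k_X|,\qquad \ul{\Pi}\longrightarrow|\bPic_X|
\]
are equivalences.
\end{prop}

\begin{proof}
Let $\cV=\coprod_{n\geq0}BGL_n$ be the presheaf of standard free modules, a semiring under block sum and Kronecker product. The map $\cV\to\Vect$ is a local equivalence. So is $\Vect^{\gp}\to k$, since it is an equivalence on affine schemes. Together with \eqref{eq:pic}, this gives
\[
|k_X|\simeq|\cV_X|^{\gp},\qquad|\bPic_X|\simeq|\Z\times (BGL_1)_X|,
\]
naturally in $X$. The presheaf $(BGL_n)_X$ is the colimit of the simplicial smooth $X$-scheme $GL_n^{\bullet}\times X$, so it is pulled back from $\Spec\,\C$. By Lemma \ref{lem:real}, its realization is the constant sheaf on $BGL_n(\C)$. Finally $\big(\coprod_nBGL_n(\C)\big)^{\gp}=ku$ and $BGL_1(\C)=\C P^\infty$.
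\end{proof}

Realizing \eqref{eq:class} over $\C$ gives ring maps $\Sph[\Pi]\to ku\to KU$. By naturality, the realization of \eqref{eq:class} over $X$ is the constant map of sheaves with value $\Sph[\Pi]\to ku$. Delooping $\Pi\to GL_1(KU)$ gives an infinite loop map
\[
j\colon B\Pi\longrightarrow BGL_1(KU)\subset\Pic_{KU}.
\]

\subsection{Inverting the Bott element}
For a small, idempotent complete, stable $\Perf(X)$-linear category $T$, let $K_X(T)$ be the presheaf
\[
Y\mapsto K\big(\Perf(Y)\otimes_{\Perf(X)}T\big)
\]
on $\Sm_X$, and let $k_X(T)$ be its connective cover. Both are $k_X$-modules, so their realizations are $\ul{ku}$-modules.

\begin{defn}[Moulinos]
The \emph{relative topological $K$-theory} of $T$ is
\[
K^{top}_X(T)=KU\otimes_{ku}|K_X(T)|.
\]
\end{defn}

Since $k=K$ on $\Sm_{\Spec\,\C}$, the $ku$-action here is the one used in \cite{Mo}.

\begin{lem}\label{lem:neg}
The map $KU\otimes_{ku}|k_X(T)|\to K^{top}_X(T)$ is an equivalence.
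\end{lem}

\begin{proof}
The $k_X$-module $K_X(T)$ is the colimit of its truncations $\tau_{\geq-n}K_X(T)$, $n\geq0$. It suffices to show that $KU\otimes_{ku}|M|=0$ for each successive cofiber $M$. Such an $M$ is concentrated in one degree, so $k_X$ acts on it through $\pi_0k_X$. Thus $|M|$ is a module over the $\ul{ku}$-algebra $|\pi_0k_X|$.

Vector bundles are locally free, so $\Z\to\pi_0k_X$ is a local equivalence and $|\pi_0k_X|\simeq\ul{\Z}$. The Bott element $\beta$ maps to zero in $\pi_2\Gamma(X(\C),\ul{\Z})=0$. Hence $KU\otimes_{ku}|M|=|M|[\beta^{-1}]=0$.
\end{proof}

\section{Local Systems and Torsors}\label{sec:twist}

Let $S$ be a topological space and $W$ a homotopy type. By a \emph{map} $\tau\colon S\to W$ we mean a global section of $\ul{W}$. It determines a functor
\[
\tau^*\colon\mathrm{Fun}(W,\mathcal{S})\simeq\mathcal{S}_{/W}\longrightarrow\Shv(S),\qquad E\mapsto *\times_{\ul{W}}\ul{E},
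\]
where $\mathcal{S}$ is the $\infty$-category of spaces. This functor preserves colimits and finite limits, so it extends to local systems of $KU$-modules.

\begin{defn}
For a twist $\tau\colon S\to\Pic_{KU}$, let $\ul{KU}^{\tau}$ be the pullback under $\tau^*$ of the tautological local system $\Pic_{KU}\to\Mod_{KU}$. It is a locally constant sheaf of invertible $KU$-modules.
\end{defn}

If $X$ has finite type, then $X(\C)$ is locally triangulable. In that case a map $X(\C)\to W$ is the same as a map $\mathrm{Sing}\,X(\C)\to W$, and $\tau^*$ is the usual passage from local systems to locally constant sheaves \cite[\S\S A.1, A.4]{HA}. So the definition agrees with \cite[\S8]{Mo}. We use the sheaf-theoretic form because a general $X(\C)$ need not be locally contractible.

\begin{lem}\label{lem:assoc}
Let $Q$ be a $\ul{\Pi}$-torsor on $S$, classified by $\tau\colon S\to B\Pi$. There is a natural equivalence
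\[
KU\otimes_{\Sph[\Pi]}\Sph[Q]\simeq\ul{KU}^{\,j\circ\tau}.
\]
\end{lem}

\begin{proof}
The functor $\tau^*$ preserves relative tensor products and sends the universal torsor to $Q$. It therefore suffices to treat the universal torsor over $B\Pi$. As a local system, this torsor is $\Pi$ with its translation action. The local system $j$ is $KU$, with $\Pi$ acting through $\Sph[\Pi]\to KU$. The claim is then the equivariant equivalence $KU\otimes_{\Sph[\Pi]}\Sph[\Pi]\simeq KU$.
\end{proof}

\section{Topological $K$-theory of Brauer classes}\label{sec:main}

Theorem \ref{thm:toen} and Proposition \ref{prop:unit} give
\[
|\Br_X|\simeq|B\bPic_X|\simeq B|\bPic_X|\simeq\ul{B\Pi}.
\]
A point $\alpha\in\Br(X)$ is a map $*\to\Br_X$ in $\Pre(X)$, so it realizes to a map $|\alpha|\colon X(\C)\to B\Pi$. We can now restate Theorem \ref{thm:intro} and prove it.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-compact, quasi-separated $\C$-scheme, let $\alpha\in\Br(X)$, and put $\walpha=j\circ|\alpha|$. There is an equivalence
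\[
K^{top}_X(\Perf(X,\alpha))\simeq\ul{KU}^{\walpha},
\]
natural in $\alpha$ and compatible with pullback along every morphism $X'\to X$.
\end{thm}

\begin{proof}
Write $T=\Perf(X,\alpha)$ and $G=\bPic_X$. For $Y\in\Sm_X$, let
\[
P(Y)\subset\Perf(Y,\alpha)^{\simeq}
\]
consist of the objects $E$ for which $-\otimes E\colon\Perf(Y)\to\Perf(Y,\alpha)$ is an equivalence. In other words, $P(Y)$ is the space of paths from $0$ to $\alpha|_Y$ in $\Br(Y)$. The group $G(Y)$ acts by tensor product, and each $E\in P(Y)$ gives an equivalence $-\otimes E\colon G(Y)\to P(Y)$.

\smallskip
\emph{The torsor.} It follows that $U=P/G$ is the sieve of those $Y$ on which $\alpha$ is trivial: $U(Y)$ is contractible for such $Y$ and empty otherwise. The map $U\to BG\subset\Br_X$ is the restriction of $\alpha$ to this sieve. By Theorem \ref{thm:toen} the sieve is covering, so
\[
|P|/|G|\simeq|U|\simeq *.
\]
By \S\ref{sec:bar}, $|P|$ is a torsor under $|G|\simeq\ul{\Pi}$, and it is classified by $|\alpha|$.

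\smallskip
\emph{The comparison map.} Sending an object to its class gives a map $\Sph[P]\to k_X(T)$. It is $\Sph[G]$-linear by the multiplicativity recalled in \S\ref{sec:K}. Extending scalars along \eqref{eq:class} gives a $k_X$-linear map
\[
\theta\colon k_X\otimes_{\Sph[G]}\Sph[P]\longrightarrow k_X(T).
\]
Suppose $E\in P(Y)$. Then the source of $\theta(Y)$ is the free $k(Y)$-module on $E$, and $\theta(Y)$ is the map on $K$-theory induced by the equivalence $-\otimes E$. So $\theta$ is an equivalence on every object of $U$, which means that $\theta\otimes\Sph[U]$ is an equivalence of presheaves. Since $|U|\simeq*$, the map $|\theta|$ is an equivalence.

\smallskip
\emph{The computation.} We now have
\begin{align*}
K^{top}_X(T)&\simeq KU\otimes_{ku}|k_X(T)|&&\text{by Lemma \ref{lem:neg}}\\
&\simeq KU\otimes_{ku}|k_X|\otimes_{\Sph[|G|]}\Sph[|P|]&&\text{by }|\theta|\\
&\simeq KU\otimes_{\Sph[\Pi]}\Sph[|P|]&&\text{by Proposition \ref{prop:unit}}\\
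&\simeq\ul{KU}^{\walpha}&&\text{by Lemma \ref{lem:assoc}.}
\end{align*}

\smallskip
\emph{Naturality.} The constructions of $P$ and $\theta$ involve no choices, so the equivalence is natural in $\alpha$. Let $g\colon X'\to X$ be a morphism, and let $T'$ and $P'$ be the objects attached to $g^*\alpha$. Pulling back perfect complexes gives maps $g^*P\to P'$ and $g^*k_X(T)\to k_{X'}(T')$, compatible with the actions and with $\theta$. The first realizes to a map of $\ul{\Pi}$-torsors $g^*|P|\to|P'|$, which is necessarily an equivalence. Hence $g^*\alpha$ has twist $\walpha\circ g$, and the base change map $g^*K^{top}_X(T)\to K^{top}_{X'}(T')$ is identified with the equivalence $g^*\ul{KU}^{\walpha}\simeq\ul{KU}^{\walpha\circ g}$.
\end{proof}

\begin{rem}
Realization does not preserve fiber products: the points $0$ and $1$ of $\mathbb{A}^1$ are disjoint, while $|\mathbb{A}^1|\simeq*$. This is why we recognize the torsor $|P|$ by its quotient.
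\end{rem}

\subsection{The twist in cohomology}
The map \eqref{eq:pic} is a map of group objects, because $\Z$ is the free group on one generator and $\bPic$ is commutative. Its delooping gives To\"en's decomposition of a Brauer class as
\[
\alpha=(a,b)\in H^1_{\et}(X,\Z)\times H^2_{\et}(X,\Gm).
\]
Its realization gives $B\Pi\simeq S^1\times K(\Z,3)$, and under this equivalence
\[
|\alpha|=(|a|,|b|)\in H^1(X(\C),\Z)\times H^3(X(\C),\Z).
\]
By the adjunction of Lemma \ref{lem:real}, $b\mapsto|b|$ is the usual comparison map: it is the double delooping of the map that regards a unit on $Y$ as a continuous function $Y(\C)\to\C^\times$. The following statement contains Corollary \ref{cor:intro}.

\begin{cor}
The twist $\walpha$ is the tensor product of the twists
\[
X(\C)\xrightarrow{|a|}S^1\longrightarrow\Pic_{KU},\qquad X(\C)\xrightarrow{|b|}K(\Z,3)\longrightarrow\Pic_{KU},
\]
where the map on $S^1$ classifies $KU$ with monodromy $-1$ and the map on $K(\Z,3)$ is the standard one.
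\end{cor}

\begin{proof}
As $j$ is an infinite loop map, it is the tensor product of its restrictions to the two factors. On $S^1$ the monodromy is the class of $\cO[1]$ in $K_0$, which is $-1$. On the other factor, \eqref{eq:class} is induced by the inclusion of the rank one component $BGL_1\subset\cV$. This realizes to the multiplicative inclusion of lines $\C P^\infty\to GL_1(KU)$, whose delooping is the standard map \cite{ABG}.
\end{proof}

\end{document}
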